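\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=25mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pu}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{\bf\Large The Liouville and Pohozaev theorems fail for a class of fully nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
For the Pucci equations $\M^\pm(D^2u)+|x|^au^p=0$, a critical exponent separates the powers $p$ which admit positive radial solutions in a ball from those which admit them in $\R^N$. For the Laplacian the same exponent governs all positive solutions, by the Liouville and Pohozaev theorems. We show that both theorems fail for Pucci's operators. For $\M^+$ and $a>0$ we construct positive entire solutions below the radial critical exponent. For suitable parameters, $p$ is arbitrarily close to the Serrin exponent, below which not even supersolutions exist. For $\M^+$ and $a=0$, in large dimensions, we find smooth star-shaped domains in which the Dirichlet problem has positive solutions at and above the critical exponent. For $\M^-$ and $a>0$, supercritical solutions exist even in a ball.

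\medskip
\noindent{\bf Keywords.} Pucci operators; critical exponents; Liouville theorem; star-shaped domains; nonradial solutions.

\medskip
\noindent{\bf MSC2020.} 35J60, 35B33, 35B53, 35B09.}

\section{Introduction and main results}

This paper concerns classical solutions, not necessarily radial, of
\begin{equation}\label{P}
\M^\pm_{\lambda,\Lambda}(D^2u)+|x|^au^p=0,\quad u>0\quad\text{in }\Omega,
\end{equation}
where $a\ge0$, $p>1$, and $\M^\pm=\M^\pm_{\lambda,\Lambda}$ are the extremal operators of Pucci with constants $0<\lambda\le\Lambda$. Either $\Omega=\R^N$, $N\ge3$, or $\Omega\subset\R^N$ is a bounded domain, in which case we require
\begin{equation}\label{D}
u=0\quad\text{on }\partial\Omega.
\end{equation}
We use the notation of Maia, Nornberg and Pacella \cite{MNP}:
\begin{gather*}
\tilde N_+=\tfrac\lambda\Lambda(N-1)+1,\qquad \tilde N_-=\tfrac\Lambda\lambda(N-1)+1,\\
p^{s,a}_\pm=\frac{\tilde N_\pm+a}{\tilde N_\pm-2},\qquad
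p^{p,a}_\pm=\frac{\tilde N_\pm+2+2a}{\tilde N_\pm-2},\qquad
p^a_\Delta=\frac{N+2+2a}{N-2}.
\end{gather*}
For $\M^+$ we always assume $\tilde N_+>2$.

We begin with what is known. If $\lambda=\Lambda$, the exponent $p^a_\Delta$ is critical in two senses, and neither involves symmetry. The Liouville theorem states that \eqref{P} has no entire solution for $p<p^a_\Delta$. For $a=0$ it is due to Gidas and Spruck \cite{GS}. For $a>0$ see \cite{PS,GW,DQ}, and \cite{OAI} for systems. Pohozaev's theorem \cite{Po} states that \eqref{P}, \eqref{D} has no solution in a smooth domain star-shaped about the origin if $p\ge p^a_\Delta$. Nonradial entire solutions exist at $p=p^a_\Delta$ for some $a>0$ \cite{GGN,Le}, but they do not move the threshold.

If $\lambda<\Lambda$, positive entire supersolutions exist exactly when $p$ exceeds the Serrin exponent $p^{s,a}_\pm$, see \cite{CL,AS}. For $a=0$ and $p\le p^{s,0}_\pm$ this leads to solutions in every smooth bounded domain \cite{QS}. Radial solutions were classified by Felmer and Quaas \cite{FQ} for $a=0$, and in \cite{MNP} with the weight.

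\begin{theorem}[Theorems 1.3 and 1.4 in \cite{MNP}]\label{Trad}
Let $\lambda<\Lambda$. There are exponents $p^*_{a\pm}$ with
\begin{equation}\label{bounds}
\max\{p^{s,a}_+,p^a_\Delta\}<p^*_{a+}<p^{p,a}_+,\qquad p^{p,a}_-<p^*_{a-}<p^a_\Delta,
\end{equation}
such that \eqref{P} has a radial solution in $\R^N$ if and only if $p\ge p^*_{a\pm}$, and \eqref{P}, \eqref{D} has a radial solution in a ball if and only if $p<p^*_{a\pm}$. Entire radial solutions are unique up to scaling. At $p=p^*_{a\pm}$ they decay like $r^{2-\tilde N_\pm}$. For $\M^+$ and $p\in(p^*_{a+},p^{p,a}_+]$, the function $r^{(2+a)/(p-1)}u(r)$ is bounded and has no limit as $r\to\infty$.
\end{theorem}

The results of \cite{BGLP} suggested that these exponents may be intrinsic to the operators beyond the radial setting, see \cite[Introduction]{GIL}. For $\M^+$ and $a=0$, solutions with $p<p^*_{0+}$ are known to persist in domains close to a ball \cite{EFQ}. In \cite[Section 1]{MNP} it is observed that the radial and nonradial critical exponents agree for the Laplacian, and the nonradial fully nonlinear case is left open. We prove that for Pucci's operators they do not agree in general, in either of the two senses above.

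\begin{theorem}[$\M^+$ entire solutions]\label{Tentire}
In each of the following cases there is $p<p^*_{a+}$ such that \eqref{P} for $\M^+$ has a solution $u\in C^2(\R^N)$, with $u=O(|x|^{2-\tilde N_+})$ at infinity:
\begin{enumerate}[(i)]
\item for all $N$ and $\lambda<\Lambda$ with $\tilde N_+\ge n_0$, where $n_0$ is an absolute constant, and some $a\in(0,1)$;
\item for all $N\ge5$, all $\Lambda/\lambda>1$ close enough to $1$, and some $a>0$;
\item for all $a>0$, all $N\ge N_0(a)$, and some $\lambda/\Lambda\in[\frac12,\frac34]$.
\end{enumerate}
\end{theorem}

The failure can be as large as the theory of supersolutions allows. In particular, the range $p\le p^{s,a}_+$ cannot be enlarged by an amount which is locally uniform in $\lambda,\Lambda,a$.

\begin{theorem}[Optimality of the Serrin exponent]\label{TSerrin}
Let $N\ge16$. There are sequences $\lambda_j/\Lambda_j\to\theta_\infty\in(\frac15,1)$, $a_j\to a_\infty\in(0,\infty)$ and $p_j$ such that \eqref{P} for $\M^+_{\lambda_j,\Lambda_j}$, with $a=a_j$ and $p=p_j$, has a bounded solution in $\R^N$, and $p_j-p^{s,a_j}_+\to0$.
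\end{theorem}

Pohozaev's theorem fails even without the weight. We call a smooth domain strictly star-shaped if $x\cdot\nu>0$ on its boundary, where $\nu$ is the outer normal.

\begin{theorem}[$\M^+$ star-shaped domains]\label{Tstar}
Let $a=0$, $\lambda<\Lambda$ and $K>1$. For every sufficiently large $N$ there is a smooth bounded strictly star-shaped domain $\Omega\subset\R^N$ in which \eqref{P}, \eqref{D} for $\M^+$ has a solution for every $p$ with
\[
0<p-1\le K\,(p^*_{0+}-1).
\]
\end{theorem}

\begin{theorem}[$\M^-$ solutions in a ball]\label{Tball}
Let $\lambda<\Lambda$. Assume that $N\ge4$ and $\tilde N_-\ge n_0$, or that $N\ge5$ and $\Lambda/\lambda$ is close enough to $1$. Then there are $a>0$ and $p>p^*_{a-}$ such that \eqref{P}, \eqref{D} for $\M^-$ has a solution in every ball centered at the origin.
\end{theorem}

Two mechanisms are at work. The solutions in Theorems \ref{Tentire}, \ref{TSerrin} and \ref{Tball} concentrate along a sphere of dimension $d$, and their transversal profile is the critical radial solution in $\R^{N-d}$. Their position is fixed by a balance between the weight and the curvature of the sphere. For a decreasing radial function, $\M^+$ gives every tangential direction the coefficient $\lambda$. Here the $d$ eigenvalues along the sphere are negative on its outer side and positive on its inner side, so they enter the balance with the coefficient $(\lambda+\Lambda)/2$. This shifts the relation between $p$ and $a$, in opposite directions for $\M^+$ and $\M^-$. Concentration along submanifolds is well known for the Laplacian \cite{dPMP,dSP}, and it occurs in the explicit solutions for $a=2$ in \cite{GGN}. Our construction has to do without an energy and without differentiability of the operator.

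Theorem \ref{Tstar} follows from a Liouville theorem in thin cones which holds for supercritical $p$. The reason is that the principal eigenfunction of $\M^+$ in a disc has an inflection point. Because of it, exponential decay at a small rate $b$ along a cylinder lowers the eigenvalue by much more than $b^2$.

Our entire solutions are obtained for particular pairs $(p,a)$ with $a>0$. We do not determine the exact threshold for a given weight, and we make no claim on entire solutions for $a\le0$ or on convex domains for $a=0$.

Section \ref{S2} contains the facts on radial solutions that we need. In Section \ref{S3} we construct the concentrating solutions for both operators. The results for $\M^+$ and $\M^-$ are proved in Sections \ref{S4} and \ref{S5}. A linear estimate is left to the Appendix.

\section{The critical radial solutions}\label{S2}

Set $\theta=\lambda/\Lambda$ for $\M^+$ and $\theta=\Lambda/\lambda$ for $\M^-$. Let $m(t)=t$ for $t\ge0$ and $m(t)=\theta t$ for $t<0$. For a symmetric matrix $A$ of any size, with eigenvalues $e_i$, put $F(A)=\sum_i m(e_i)$. After multiplying $u$ by a constant, \eqref{P} becomes
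\begin{equation}\label{F}
F(D^2u)+|x|^au^p=0,\qquad u>0.
\end{equation}
If $\Pu^\pm$ are the Pucci operators with constants $\min\{1,\theta\}$ and $\max\{1,\theta\}$, then
\begin{equation}\label{ell}
\Pu^-(B)\le F(A+B)-F(A)\le\Pu^+(B).
\end{equation}
For $\theta\le1$ we have $F=\Pu^+\ge\operatorname{tr}$. If $u(x)=v(r,x'')$, where $x=(x',x'')$, $x'\in\R^{d+1}$ and $r=|x'|$, then
\begin{equation}\label{red}
F(D^2u)=F(D^2v)+\frac dr\,m(v_r).
\end{equation}
We write $\jb y=(1+|y|^2)^{1/2}$. We use freely the comparison and strong maximum principles and the Krylov--Safonov and Evans--Krylov estimates \cite{CC,GT}, with their boundary versions \cite{GT,SS}.

\subsection{The quadratic system}

Let $k\ge3$, $n=\theta(k-1)+1$, and assume $\delta=\delta_k:=n-2>0$. Denote by $p=p^*(k,\theta,a)$ the critical exponent of Theorem \ref{Trad} in dimension $k$, with $p^*(k,1,a)=\frac{k+2+2a}{k-2}$, and put $\alpha^*(k,\theta,a)=\frac{2+a}{p-1}$. By \eqref{bounds}, $\alpha^*<\delta$. Let $U$ be the corresponding radial solution of \eqref{F} in $\R^k$ with $U(0)=1$. The functions
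\[
X=-\frac{rU'}{U},\qquad Z=-\frac{r^{1+a}U^p}{U'},\qquad Y=\frac{rU''}{U'}
\]
of $t=\ln r$ satisfy
\begin{equation}\label{DS}
\dot X=X(1+X+Y),\qquad \dot Z=Z(1+a-pX-Y),\qquad \sigma Y=Z-\theta(k-1),
\end{equation}
where $\sigma=\theta$ if $U''<0$ and $\sigma=1$ otherwise. By \cite[Section 3.1, Lemma 4.1 and Section 5]{MNP},
\begin{equation}\label{mono}
\dot X>0>\dot Z,\qquad (X,Z)(-\infty)=(0,\theta(k+a)),\qquad (X,Z)(+\infty)=(\delta,0).
\end{equation}
Hence there is $r_0$ such that $U''<0$ in $(0,r_0)$ and $U''>0$ in $(r_0,\infty)$. In $(0,r_0)$ we have $0<Y<1+a$.

Let $\pi$ be the probability measure on $(0,\infty)$ proportional to $r^{n+a-1}U^{p+1}dr$, and define
\begin{equation}\label{eta}
\eta(k,\theta,a)=\frac{p+1}{p-1}\int_0^{r_0}\frac YZ\Big(\frac\delta2-X\Big)\,d\pi .
\end{equation}
Let $\varrho=(r/r_0)^{k-1}$ for $r\le r_0$ and $\varrho=(r/r_0)^{n-1}$ for $r\ge r_0$, and put $d\nu=\sigma^{-1}\varrho\,dr$. For $a=0$ we define
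\begin{equation}\label{J}
J(k,\theta)=\frac{\int_0^\infty U'^2\,d\nu}{\int_0^\infty U'^2\varrho\,dr}=1+\frac{1-\theta}{\theta}\,J_0,\qquad
J_0=\frac{\int_0^{r_0}U'^2\varrho\,dr}{\int_0^\infty U'^2\varrho\,dr}.
\end{equation}

\begin{lem}\label{Lcont}
Fix $k$. Then $c\jb r^{-\delta}\le U\le C\jb r^{-\delta}$, and for $a=0$
\begin{equation}\label{Ubd}
|D^iU|\le C\jb r^{-\delta-i}\ \ (i\le2),\qquad |U'|\ge cr\jb r^{-\delta-2},\qquad U''\ge cr^{-\delta-2}\ \ (r\ge2r_0).
\end{equation}
Near each $(\theta,a)$ with $\theta\le1$ the constants are uniform, and $p^*$, $\eta$ are continuous at such points. For $a=0$, so are $J$ and $U\in C^2_{loc}(\R^k)$ as functions of $\theta$.
\end{lem}

\begin{proof}
At $\theta=1$ the continuity of $p^*$ follows from \eqref{bounds}. Let $(\theta_j,a_j)\to(\theta,a)$ with $\theta<1$, and suppose $p^*(k,\theta_j,a_j)\to p$. The solutions converge locally to a positive entire radial solution with exponent $p$, so $p^*(k,\theta,a)\le p\le(n+2+2a)/\delta$. For the limit, $X$ is nondecreasing. Thus $r^{(2+a)/(p-1)}U$ is eventually monotone, and Theorem \ref{Trad} gives $p=p^*(k,\theta,a)$. Continuous dependence for the ODE now gives the continuity of $U$ and $r_0$.

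Since $X<\delta$, we have $U\ge c\jb r^{-\delta}$. Beyond a locally uniform radius $X\ge(\alpha^*+\delta)/2$, so $XZ=r^{2+a}U^{p-1}$ decays like a power of $r$. For $r>r_0$ the inequality $\dot X>0$ reads $\delta-X<Z$. Hence $\int_0^\infty(\delta-X)\,dt\le C$, that is, $U\le C\jb r^{-\delta}$. Then \eqref{Ubd} follows from $|U'|=XU/r$, $U''=-Y|U'|/r$ and \eqref{mono}. Dominated convergence applies to $\eta$ and $J$.
\end{proof}

\subsection{Estimates of the critical exponent}

The next lemma shows that $\alpha^*$ is close to $\delta/2$, relative to $|1-\theta|$.

\begin{lem}\label{Leta}
We have
\begin{equation}\label{alpha}
\alpha^*(k,\theta,a)=\tfrac12\delta_k+(1-\theta)\,\eta(k,\theta,a),
\end{equation}
and $\eta>0$ if $\theta\ne1$. Moreover:
\begin{enumerate}[(i)]
\item for each $A>0$ there are $c,C>0$, depending only on $A$, such that $|\eta|+|J-1|\le Ce^{-cn}$ whenever $0\le a\le A$ and $n\ge3$;
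\item $\eta\big(k,1,\frac2{k-3}\big)<\frac18$ for every $k\ge5$.
\end{enumerate}
\end{lem}

\begin{proof}
The equation can be written as
\[
U''+\frac{n-1}rU'+r^aU^p=(1-\theta)\,U''\,\mathbf 1_{\{r<r_0\}}.
\]
Multiply it by $(\frac\delta2U+rU')r^{n-1}$ and integrate. The first two terms together contribute zero. Since $-U''=\frac YZr^aU^p$, we get
\[
\frac{n+a}{p+1}-\frac\delta2=(1-\theta)\int_0^{r_0}\frac YZ\Big(\frac\delta2-X\Big)d\pi .
\]
The left side equals $\frac{p-1}{p+1}(\alpha^*-\frac\delta2)$, which proves \eqref{alpha}. The sign of $\eta$ follows from \eqref{bounds}.

(i) We first show that $X_0:=X(\ln r_0)\le C_A$ for a constant $C_A\ge1$ depending only on $A$. For $r<r_0$ we have $\dot Y=(k-1+Y)(1+a-pX-Y)$. On the line $Y+X/2=2+a$ this gives
\[
\frac d{dt}\Big(Y+\frac X2\Big)<\frac X2\,(X+2-k),\qquad X\le4+2A.
\]
If $k\ge6+2A$ the orbit cannot reach this line, so $X_0\le4+2A$. If $k<6+2A$, we use that $-\theta\Delta U\ge U(r_0)^{p-1}r^aU$ in $B_{r_0}$. Then $(k-1)X_0=\theta^{-1}r_0^{2+a}U(r_0)^{p-1}$ is at most the first Dirichlet eigenvalue of $-\Delta$ with weight $|x|^A$ in the unit ball of $\R^k$. Only finitely many $k$ are involved, so the claim follows.

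Put $h=1/(2C_A)$. By concavity, $U(0)\le(1+C_A)U(r_0)$. In $[r_0,(1+h)r_0]$ convexity gives $U\ge U(r_0)/2$, and then $|U'|=XU/r\ge|U'(r_0)|/3$. Also $|U'|\le|U'(r_0)|$ in $(0,r_0)$. Comparing the integrals over these two intervals,
\[
\pi\big((0,r_0)\big)\le\frac{(2+2C_A)^{p+1}}{(1+h)^n-1},\qquad J_0\le\frac{9n}{k\,((1+h)^n-1)}.
\]
Here $p\le5+2A$ by \eqref{bounds}. Since $\frac{p+1}{p-1}\le n-1<Z$ in $(0,r_0)$, we have $|\eta|\le(1+A)\,n\,\pi((0,r_0))$. Since $k\theta>1$, we have $|J-1|\le kJ_0$. This proves (i).

(ii) Here $U=(1+cr^{2+a})^{-\delta/(2+a)}$. Put $s=X/\delta$, $s_0=\frac{1+a}{k+a}=\frac1\delta$ and $q=\frac{k+a}{2+a}=\frac{k-1}2$. Then
\[
\frac{p+1}{p-1}=q,\quad Z=(k+a)(1-s),\quad Y=(k+a)(s_0-s),\quad d\pi=\frac{(s(1-s))^{q-1}}{B(q,q)}\,ds,
\]
where $B$ is the Beta function. Therefore
\[
\eta\le\frac q{2s_0B(q,q)}\int_0^{s_0}(s_0-s)s^{q-1}ds=\frac{s_0^q}{2(q+1)B(q,q)}.
\]
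For $k=5$ the right side is $1/9$. For $k\ge6$ we have $s_0\le1/4$ and $4^qB(q,q)=4\int_0^1(1-t^2)^{q-1}dt\ge4/q$, so it is less than $1/8$.
\end{proof}

\subsection{The linearized operator}

From now on $U$ is the solution in $\R^k$ for $a=0$. We write $p_0=p^*(k,\theta,0)$, $\alpha_0=2/(p_0-1)$, and $r=|y|$ for $y\in\R^k$. Let
\[
L\phi=\sigma\phi_{rr}+\theta(\Delta\phi-\phi_{rr}).
\]
Since $U\in C^{2,1}$, the functions $\partial_iU$ and $\phi_0=\alpha_0U+rU'$ are of class $C^{1,1}$. Differentiating the equation shows that they are annihilated by $L+p_0U^{p_0-1}$.

\begin{lem}\label{Llin}
Let $\phi\in W^{2,2}_{loc}(\R^k)\cap C(\R^k)$ tend to zero at infinity.
\begin{enumerate}[(i)]
\item If $L\phi=0$, then $\phi=0$.
\item If, for some real numbers $s,a,d$,
\begin{equation}\label{lin}
L\phi+p_0U^{p_0-1}\phi+sU^{p_0}\ln U+ay_1U^{p_0}+d\,m(\partial_1U)=0,
\end{equation}
then $a=d(1+\theta)J/(2\alpha_0)$.
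\item If \eqref{lin} holds with $d=0$, then $s=a=0$ and $\phi\in\operatorname{span}\{\phi_0,\partial_1U,\dots,\partial_kU\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f(r)$ be the coefficient of $\phi$ along a spherical harmonic of degree $j$. On it $L$ acts as
\[
\frac\sigma\varrho(\varrho f')'-\frac{\theta j(j+k-2)}{r^2}f.
\]
The function $f$ is $C^1$ in $(0,\infty)$, and up to $r=0$ because $L=\theta\Delta$ in $B_{r_0}$. In case (i), $\varrho ff'$ is nondecreasing and vanishes at $0$. So $f^2$ is nondecreasing, and $f=0$.

Since $f\to0$, there are $r_i\to\infty$ with $r_if'(r_i)\to0$. By \eqref{Ubd}, for $\zeta=\phi_0$ and $\zeta=-U'$,
\begin{equation}\label{Wr}
\varrho\,(f'\zeta-f\zeta')\to0\quad\text{along }r_i .
\end{equation}
So we may integrate by parts against these two functions. Testing $(L+p_0U^{p_0-1})U=(p_0-1)U^{p_0}$ with $\phi_0$, and $LU=-U^{p_0}$ with $U$, we find
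\begin{equation}\label{ids}
\int U^{p_0}\phi_0\,d\nu=0,\qquad -\int rU^{p_0}U'\,d\nu=\alpha_0\int U^{p_0+1}d\nu=\alpha_0\int U'^2\varrho\,dr.
\end{equation}

(ii) We have $m(t)=\frac{1+\theta}2t+\frac{1-\theta}2|t|$, and $|\partial_1U|$ is even in $y_1$. Project \eqref{lin} on $y_1/r$ and test with $U'$. This gives
\[
a\int rU^{p_0}U'\,d\nu+d\,\frac{1+\theta}2\int U'^2d\nu=0,
\]
and \eqref{ids} yields the value of $a$.

(iii) By (ii), $a=0$. The function $\phi_0=(\alpha_0-X)U$ changes sign exactly once, at some $r_*$. By \eqref{ids},
\[
\int U^{p_0}\phi_0\ln U\,d\nu=\int U^{p_0}\phi_0\ln\frac U{U(r_*)}\,d\nu>0 .
\]
Testing the radial part of \eqref{lin} with $\phi_0$ thus gives $s=0$. For $j=0$ and $j=1$, the solutions of the resulting ODE which are bounded at the origin are the multiples of $\phi_0$ and $U'$. If $j\ge2$ and $f\not\equiv0$, we may assume $f>0$ for small $r>0$. With $\zeta=-U'$,
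\[
\big(\varrho(f'\zeta-f\zeta')\big)'=\frac{\theta\varrho}{\sigma r^2}\big(j(j+k-2)-(k-1)\big)f\zeta .
\]
Hence $f/\zeta$ increases, $f$ stays positive, and the Wronskian is positive and increasing. This contradicts \eqref{Wr}.
\end{proof}

\section{Solutions concentrating on a sphere}\label{S3}

Let $N=k+d$ with $k\ge3$ and $d\ge1$, so that $\delta_N=\delta_k+\theta d$. Define
\begin{equation}\label{a0}
a_0=\frac{d(1+\theta)J}{2\alpha_0},\qquad \bar\alpha=\frac{2+a_0}{p_0-1}=\alpha_0+\frac{d(1+\theta)J}4.
\end{equation}
By \eqref{J} and \eqref{alpha}, for $\theta\neq1$,
\begin{equation}\label{gap}
\bar\alpha=\frac{\delta_N}2+(1-\theta)\,\omega,\qquad
\omega=\eta(k,\theta,0)+\frac d4+\frac{d(1+\theta)J_0}{4\theta}>\frac d4 .
\end{equation}
This should be compared with \eqref{alpha} in dimension $N$.

\begin{theorem}\label{Tring}
Assume $\delta_k>1$. Let $\Omega=B_2$, or let $\Omega=\R^N$ and assume in addition that $\theta\le1$ and $\bar\alpha<\delta_N$. For every $t_0>0$ there is a pair $(p,a)$ with $|p-p_0|<t_0$ and $|a-a_0|<t_0$ for which \eqref{F} has a solution in $\Omega$. It vanishes on $\partial B_2$ in the first case, and is $O(|x|^{-\delta_N})$ in the second.

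If the assumptions hold for all $\theta\in[\theta_1,\theta_2]\subset(0,1)$, there is a connected set of such triples $(\theta,p,a)$ whose projection is $[\theta_1,\theta_2]$.
\end{theorem}

\subsection{The fixed point problem}

Write $\delta=\delta_k$. We have $\delta p_0>\delta+2$, and $\bar\alpha<\delta_N$ means $\delta_Np_0>\delta_N+2+a_0$. Take $\kappa>0$ and $t_0$ so small that, whenever $|p-p_0|\le t_0$ and $|a-a_0|\le t_0$,
\begin{equation}\label{kappa}
a>0,\qquad \tau:=\delta-1-\kappa>0,\qquad(\delta-\kappa)p\ge\delta+2,
\end{equation}
and, if $\Omega=\R^N$,
\begin{equation}\label{gamma}
\gamma:=\delta_N-\kappa\ge\delta,\qquad\gamma p\ge\delta_N+2+a+\kappa.
\end{equation}
Let $H=5-|x|^2$ if $\Omega=B_2$, and $H=\jb x^{-\gamma}$ if $\Omega=\R^N$. In the second case the radial eigenvalue of $D^2H$ is at most $\gamma(\gamma+1)\jb x^{-\gamma-2}$, the others equal $-\gamma\jb x^{-\gamma-2}$, and $\gamma<\delta_N$. So in both cases
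\begin{equation}\label{H}
\Pu^+(D^2H)\le-c\jb x^{-2}H\quad\text{in }\Omega.
\end{equation}

For small $\eps>0$ we work in $\Omega_\eps=\eps^{-1}\Omega$. To $x=(x',x'')\in\R^{d+1}\times\R^{k-1}$ we associate
\[
y=(|x'|-\eps^{-1},x'')\in\R^k,\qquad\text{so that }|\eps x|=|e_1+\eps y|.
\]
Functions of $y$ are also viewed as functions of $x$. By \eqref{red},
\begin{equation}\label{red2}
F(D^2_xv)=F(D_y^2v)+\frac{\eps d}{1+\eps y_1}\,m(\partial_1v).
\end{equation}

Let $2\beta\in(0,1)$ be an exponent for which the Krylov--Safonov estimates for $\Pu^\pm$ in $\R^N$ hold, in the interior and at the boundary of a ball. Let $\mathcal X$ be the Banach space of functions $\phi$ on $\R^k$, radial in $(y_2,\dots,y_k)$, with
\[
\|\phi\|=\|\jb y^\tau\phi\|_{C^\beta(\R^k)}<\infty .
\]
Given $M>0$, let $\mathcal B$ be the set of $\xi=(\phi,s,a)\in\mathcal X\times\R^2$ with $\|\phi\|+|s|\le M$ and $|a-a_0|\le t_0$. The constants below, and the smallness of $\eps$, may depend on $M$ but not on $\xi\in\mathcal B$.

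For $\xi\in\mathcal B$ put $p=p_0+\eps s$ and
\[
g(x)=|\eps x|^a\min\big\{(U+\eps\phi)^+(y),\,\Theta(x)\big\}^p,
\]
where $\Theta=+\infty$ for $|\eps x|\le2$ and $\Theta=\eps^{\delta-\kappa}(|\eps x|-2)^{-\gamma}$ for $|\eps x|>2$. The truncation plays a role only if $\Omega=\R^N$. Let $u\ge0$ be the solution of
\begin{equation}\label{aux}
-F(D^2u)=g\ \text{ in }\Omega_\eps,\qquad u=0\ \text{ on }\partial\Omega_\eps\text{ or at infinity},
\end{equation}
extended by zero outside $\Omega_\eps$. In $\R^N$ it is obtained by exhaustion, using the supersolution built in Lemma \ref{Lbar}. It is unique, and hence a function of $y$. Since $g$ is locally H\"older continuous, $u\in C^2(\Omega_\eps)$. We define
\[
T_\eps(\xi)=\frac{u-U}\eps\qquad\text{for }y_1\ge-\eps^{-1}.
\]
For $y_1<-\eps^{-1}$ we take the value at $(-\eps^{-1},y_2,\dots,y_k)$ multiplied by $(1+\eps^{-1}+y_1)^+$.

\subsection{A priori bounds}

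\begin{lem}\label{Lbar}
For small $\eps$ and all $\xi\in\mathcal B$,
\begin{equation}\label{Tbd}
\|\jb y^{\delta-1}T_\eps(\xi)\|_{C^{2\beta}(\R^k)}\le C,\qquad u\le C\eps^\delta H(\eps x)\ \text{ in }\Omega_\eps\cap\{\eps|y|\ge\tfrac12\}.
\end{equation}
The map $T_\eps:\mathcal B\to\mathcal X$ is continuous, and its image lies in a compact set independent of $\eps$.
\end{lem}

\begin{proof}
For $|\eps x|\le3$ we have $U+\eps|\phi|\le C\jb y^{\kappa-\delta}$. For $\eps|y|\le\frac12$ we also have $|\eps x|^a=1+O(\eps|y|)$. The mean value theorem and \eqref{kappa}, \eqref{gamma} give
\begin{equation}\label{gbd}
\begin{aligned}
|g-U^{p_0}|&\le C\eps\jb y^{-\delta-1}&&\text{if }\eps|y|\le\tfrac12,\\
0\le g&\le C\eps^{\delta+2}\jb{\eps x}^{-2}H(\eps x)&&\text{if }\eps|y|\ge\tfrac12.
\end{aligned}
\end{equation}

Let $\psi(r)=(b^2+r^2)^{(1-\delta)/2}$, with $b$ so large that $\psi''\le0$ in $[0,2r_0]$. We have $\psi''\le\delta|\psi'|/r$ everywhere, and $\theta(k-1)=\delta+1$. Thus
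\begin{equation}\label{psi}
\hat\sigma\psi''+\theta(k-1)\frac{\psi'}r\le-\frac{|\psi'|}r\le-c\jb r^{-\delta-1}
\end{equation}
for any positive function $\hat\sigma$ which equals $1$ for $r\ge2r_0$.

Put $w_\pm=U\pm K_1\eps\psi$. By \eqref{Ubd} there is $c_1=c_1(K_1)\in(0,\frac14)$ such that, for small $\eps$ and $r\le c_1/\eps$, we have $K_1\eps|\psi'|\le\frac12|U'|$, and also $K_1\eps|\psi''|\le U''$ if $r\ge2r_0$. So in this tube $w_\pm$ are decreasing, and they are convex for $r\ge2r_0$. By \eqref{red2},
\[
F(D_x^2w_\pm)=-U^{p_0}\pm K_1\eps\Big(\hat\sigma_\pm\psi''+\theta(k-1)\frac{\psi'}r\Big)+O(\eps|U'|).
\]
Here $\hat\sigma_\pm$ are difference quotients of $m$, admissible in \eqref{psi}, and the last term is bounded independently of $K_1$. By \eqref{gbd} and \eqref{psi} we can fix $K_1$ so that
\[
F(D_x^2w_+)\le-g\le F(D_x^2w_-)\qquad\text{for }r\le c_1/\eps.
\]

Let $\chi=\chi(\eps r)$ be a smooth cut-off, equal to $1$ for $\eps r\le c_1/2$ and to $0$ for $\eps r\ge c_1$. For $\eps r\ge c_1/2$ we have $F(D_x^2(\chi w_+))+g\le C\eps^{\delta+2}\jb{\eps x}^{-2}H(\eps x)$. By \eqref{ell} and \eqref{H}, for large $K_2$ the function $\chi w_++K_2\eps^\delta H(\eps x)$ is a supersolution of \eqref{aux}, so it lies above $u$. On the boundary of the tube, $w_--K_2\eps^\delta\le0\le u$ for large $K_2$. Hence $u\ge w_--K_2\eps^\delta$ in the tube.

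These bounds give the second estimate in \eqref{Tbd}. They also give $|u-U|\le C\eps\jb y^{1-\delta}$ in $\R^N$. Indeed, $\eps^\delta\le C\eps\jb y^{1-\delta}$ in the tube, while outside it $u+U\le C|y|^{-\delta}\le C\eps|y|^{1-\delta}$.

For $\eps|y|\le\frac12$, by \eqref{ell}, \eqref{red2} and \eqref{gbd}, the function $w=(u-U)/\eps$ satisfies
\[
\Pu^-(D_x^2w)\le C\jb y^{-\delta-1},\qquad\Pu^+(D_x^2w)\ge-C\jb y^{-\delta-1}.
\]
We apply the Krylov--Safonov estimate on unit balls, to $w$ where $\eps|y|\le\frac13$ and to $u/\eps$ elsewhere. In the latter region $U/\eps$ is estimated by \eqref{Ubd}. This proves \eqref{Tbd}.

Since $\tau<\delta-1$, the first bound in \eqref{Tbd} defines a compact subset of $\mathcal X$. Continuity of $T_\eps$ follows from this and from the stability and uniqueness of solutions of \eqref{aux}.
\end{proof}

\subsection{The limit problem}

\begin{lem}\label{Llim}
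As $\eps\to0$, $T_\eps\to T_0$ uniformly on $\mathcal B$. Here $w=T_0(\phi,s,a)$ is the unique solution in $\mathcal X\cap W^{2,2}_{loc}$ of
\begin{equation}\label{T0}
-Lw=h:=p_0U^{p_0-1}\phi+sU^{p_0}\ln U+ay_1U^{p_0}+d\,m(\partial_1U).
\end{equation}
\end{lem}

\begin{proof}
Uniqueness is Lemma \ref{Llin}(i). Let $\eps_j\to0$ and $\xi_j=(\phi_j,s_j,a_j)\in\mathcal B$, with $(s_j,a_j)\to(s,a)$ and $\phi_j\to\phi$ locally uniformly. We claim that $w_j=T_{\eps_j}(\xi_j)$ converges in $\mathcal X$ to a solution of \eqref{T0}. By compactness and uniqueness it is enough to identify the limit $w$ of a convergent subsequence.

The Evans--Krylov estimate for \eqref{aux} shows that $u_j=U+\eps_jw_j\to U$ in $C^2_{loc}(\R^k)$. By \eqref{red2},
\begin{equation}\label{dq}
\frac{F(D_y^2u_j)-F(D^2_yU)}{\eps_j}=-\frac{g_j-U^{p_0}}{\eps_j}-\frac{d\,m(\partial_1u_j)}{1+\eps_jy_1}\longrightarrow-h
\end{equation}
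locally uniformly. Fix a large ball, and $r_1<r_0$ such that $U''>U'/r$ for $r\ge r_1$. For large $j$ the matrix $D_y^2u_j$ is negative definite in $B_{r_1}$, and has at least $k-1$ negative eigenvalues in the whole ball. On such matrices $F=\theta\operatorname{tr}+(1-\theta)e_{\max}^+$, where $e_{\max}$ is the largest eigenvalue. For $r\ge r_1$ the largest eigenvalue of $D_y^2U$ is simple, with eigenvector $y/r$. Hence
\[
e_{\max}(D_y^2u_j)-U''=\eps_j\big(\partial_{rr}w_j+o(1)|D^2w_j|\big),
\]
where $o(1)$ is uniform in the ball. So the left side of \eqref{dq} equals
\[
\sigma_j\,\partial_{rr}w_j+\theta(\Delta w_j-\partial_{rr}w_j)+o(1)|D^2w_j|,
\]
where $\sigma_j$ is measurable, lies between $\theta$ and $1$, equals $\theta$ in $B_{r_1}$, and tends to $\sigma$ for $r\ne r_0$. By Lemma \ref{LW22}, $w_j$ is bounded in $W^{2,2}_{loc}$. Passing to the weak limit gives \eqref{T0}, and the claim is proved.

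Taking $\xi_j$ constant, we see that $T_0$ is well defined and that $T_\eps\to T_0$ pointwise. Now let $\eps_j\to0$ and $\xi_j\in\mathcal B$ be arbitrary, and choose $\eps_j'\to0$ with $\|T_{\eps'_j}(\xi_j)-T_0(\xi_j)\|\to0$. Along a subsequence, the claim shows that $T_{\eps_j}(\xi_j)$ and $T_{\eps_j'}(\xi_j)$ have the same limit. Thus the convergence is uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tring}]
For $\eps\ge0$ consider
\[
\Phi_\eps(\phi,s,a)=\big(\phi-T_\eps(\phi,s,a),\ \phi(0),\ \phi(e_1)-\phi(-e_1)\big).
\]
This is a compact perturbation of the identity of $\mathcal X\times\R^2$. By \eqref{T0}, $\Phi_0$ extends to an affine map of the whole space, independent of $M$. Its linear part is injective. Indeed, for an element of the kernel, Lemma \ref{Llin}(iii) and the symmetry give $s=a=0$ and $\phi\in\operatorname{span}\{\phi_0,\partial_1U\}$, and the last two components force $\phi=0$. By the Fredholm alternative $\Phi_0$ has a unique zero. By Lemma \ref{Llin}(ii), its last component is $a_0$.

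Choose $M$ so that this zero is interior to $\mathcal B$. The Leray--Schauder degree of $\Phi_0$ in $\mathcal B$ is $\pm1$. By Lemma \ref{Llim} the same holds for $\Phi_\eps$ when $\eps$ is small, so $\Phi_\eps$ has a zero in the interior of $\mathcal B$. For it, $u=U+\eps\phi$ is nonnegative and nontrivial, and $u\le\Theta$ by \eqref{Tbd}. Therefore $g=|\eps x|^au^p$, and $u>0$ by the strong maximum principle. Then $\eps^{-2/(p-1)}u(x/\eps)$ solves \eqref{F} in $\Omega$.

If $\Omega=\R^N$, then \eqref{gamma} and \eqref{Tbd} give $-F(D^2u)=O(|x|^{-\delta_N-2-\kappa})$. Comparison with a multiple of $|x|^{-\delta_N}-|x|^{-\delta_N-\kappa}$ outside a large ball gives $u=O(|x|^{-\delta_N})$.

Finally, let $\theta$ vary in $[\theta_1,\theta_2]$. By Lemma \ref{Lcont}, the numbers $\kappa,t_0,\beta$ and all constants in Lemma \ref{Lbar} can be taken independent of $\theta$. In the unknowns $(\jb y^\tau\phi,s,a-a_0)$, the space and the set $\mathcal B$ do not depend on $\theta$. The proof of Lemma \ref{Llim} applies to sequences $\theta_j\to\theta$, because $U$ depends continuously on $\theta$ in $C^2_{loc}$. So $T_\eps$ is compact and jointly continuous in $(\theta,\xi)$, and converges uniformly to $T_0$.

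The zeros of $\Phi_0$ are bounded uniformly in $\theta$. Otherwise, after normalization, compactness would give a nonzero element in the kernel of one of the linear parts. Hence for large $M$ and small $\eps$ the map $\Phi_\eps$ has no zero on $[\theta_1,\theta_2]\times\partial\mathcal B$, and its degree is $\pm1$. The Leray--Schauder continuation theorem gives the connected set.
\end{proof}

\section{The $\M^+$ case}\label{S4}

In this section $\theta=\lambda/\Lambda<1$.

\subsection{Entire solutions}

The inequality $p<p^*_{a+}$ is equivalent to $\frac{2+a}{p-1}>\alpha^*(N,\theta,a)$. By \eqref{alpha} and \eqref{gap},
\begin{equation}\label{crit}
\eta(N,\theta,a)\le\tfrac18\quad\Longrightarrow\quad\bar\alpha-\alpha^*(N,\theta,a)\ge\tfrac18(1-\theta).
\end{equation}
For the pairs given by Theorem \ref{Tring}, $\frac{2+a}{p-1}\to\bar\alpha$ as $t_0\to0$. So these pairs are subcritical when $t_0$ is small and $\eta(N,\theta,a)\le\frac18$.

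\begin{proof}[Proof of Theorem \ref{Tentire}]
(i) Take $d=1$ and $k=N-1$. Then $\delta_k\ge\tilde N_+-3$. By Lemma \ref{Leta}(i), as $\tilde N_+\to\infty$,
\[
J\to1,\qquad\alpha_0-\tfrac12\delta_k\to0,\qquad\sup_{0\le a\le1}\eta(N,\theta,a)\to0,
\]
uniformly in $N$ and $\theta$. By \eqref{a0}, $a_0\to0$ and $\bar\alpha=\frac12\delta_k+O(1)<\delta_N$. So Theorem \ref{Tring} and \eqref{crit} apply if $n_0$ is large.

(ii) Take again $d=1$. By Lemma \ref{Lcont}, as $\theta\to1$,
\[
\delta_k\to N-3>1,\qquad a_0\to\frac2{N-3},\qquad\frac{\bar\alpha}{\delta_N}\to\frac12 .
\]
By Lemmas \ref{Lcont} and \ref{Leta}(ii), $\eta(N,\theta,a)<\frac18$ for $(\theta,a)$ near $(1,\frac2{N-3})$. We conclude as before.

(iii) Write $N=k+d$ with $d/k\to3a/8$ as $N\to\infty$. By Lemma \ref{Leta}(i), uniformly for $\theta\in[\frac12,\frac34]$,
\[
a_0\to\frac{3a}8\,\frac{1+\theta}\theta,\qquad
\bar\alpha=\frac{\theta k}2+\frac{d(1+\theta)}4+o(N)<\delta_N,\qquad\eta(N,\theta,a)\to0.
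\]
The limit of $a_0$ is $9a/8$ at $\theta=\frac12$ and $7a/8$ at $\theta=\frac34$. For large $N$ and small $t_0$, the connected set in Theorem \ref{Tring} therefore contains a triple with the prescribed value of $a$. By \eqref{crit} it satisfies $p<p^*_{a+}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TSerrin}]
Take $k=11$ and $d=N-11\ge5$. Then $\delta_k=10\theta-1$, which exceeds $1$ for $\theta>\frac15$. By Lemma \ref{Lcont}, $\bar\alpha-\delta_N$ is continuous in $\theta\in[\frac15,1]$. It is negative at $\theta=1$. At $\theta=\frac15$ we have $\delta_N=1+d/5$, and \eqref{gap} gives
\[
\bar\alpha-\delta_N>\frac d5-\frac12\Big(1+\frac d5\Big)\ge0.
\]
Let $\theta_\infty\in(\frac15,1)$ be the largest zero of $\bar\alpha-\delta_N$, and let $\theta_j\downarrow\theta_\infty$. Theorem \ref{Tring} with $\theta=\theta_j$ and $t_0=1/j$ gives entire solutions for pairs $(p_j,a_j)$ which converge to the value of $(p_0,a_0)$ at $\theta_\infty$. There $\frac{2+a_0}{p_0-1}=\delta_N$, that is, $p_0=p^{s,a_0}_+$.
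\end{proof}

\subsection{A Liouville theorem in thin cones}

For the rest of this section $a=0$. We use the variables $(s,y)\in\R\times\R^2$ and $\rho=|y|$. Let $\mu_0$ and $\varphi_0>0$ be the principal eigenvalue and eigenfunction of $F$ in the unit disc \cite{BEQ}. The function $\varphi_0$ is radial, and
\[
m(\varphi_0'')+\frac\theta\rho\varphi_0'+\mu_0\varphi_0=0,\qquad\varphi_0(1)=0,\qquad\varphi_0'<0\ \text{ in }(0,1].
\]
Since $\varphi_0''(0)<0<\varphi_0''(1)$, the locally Lipschitz function $\varphi_0''$ vanishes at some point of $(0,1)$. Consequently
\begin{equation}\label{div}
\int_0^1\frac{\varphi_0'^2}{|\varphi_0''|}\,\varphi_0\,\rho\,d\rho=+\infty.
\end{equation}

\begin{lem}\label{Ltilt}
There is $Q:(0,\infty)\to[\theta,\infty)$, with $Q(b)\to\infty$ as $b\to0$, which has the following property. Let $\varphi\in C^2(\overline B_1)$ be radial, positive in $B_1$ and zero on $\partial B_1$. If $b>0$ and $v=e^{-bs}\varphi$ solves $F(D^2v)+\mu v=0$, then $\mu\le\mu_0-Q(b)\,b^2$.
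\end{lem}

\begin{proof}
Computing the eigenvalues of
\[
S=\begin{pmatrix}0&-b\varphi_0'\\-b\varphi_0'&\varphi_0''\end{pmatrix}
\]
we find $F(S)=m(\varphi_0'')+E_b$, where
\[
E_b=(1-\theta)\Big(\sqrt{\tfrac14\varphi_0''^2+b^2\varphi_0'^2}-\tfrac12|\varphi_0''|\Big)\ge0 .
\]
Choose a measurable symmetric matrix $A(\rho)$ with $\theta I\le A\le I$ and $\operatorname{tr}(AS)=F(S)$. Set
\[
\mathcal Lf=A_{22}f''+\Big(\frac\theta\rho-2bA_{12}\Big)f'=\frac{A_{22}}W(Wf')',\qquad
W=\exp\Big(-\int_\rho^1\frac{\theta/t-2bA_{12}}{A_{22}}\,dt\Big).
\]
Then $\mathcal L\varphi_0=-\mu_0\varphi_0+E_b$. Since $F=\Pu^+$, we also have
\[
-\mu\varphi=e^{bs}F(D^2v)\ge\mathcal L\varphi+b^2A_{11}\varphi\ge\mathcal L\varphi+\theta b^2\varphi .
\]
We use Picone's inequality $\varphi'(\varphi_0^2/\varphi)'\le\varphi_0'^2$. There are no boundary terms, because $W$ is bounded and $\varphi'(1)<0$ by Hopf's lemma. We obtain
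\[
(\mu+\theta b^2)\int_0^1\frac{W\varphi_0^2}{A_{22}}
\le\int_0^1W\varphi'\Big(\frac{\varphi_0^2}\varphi\Big)'
\le\int_0^1W\varphi_0'^2
=\int_0^1\frac{W(\mu_0\varphi_0-E_b)\varphi_0}{A_{22}} .
\]
Thus $\mu_0-\mu\ge\theta b^2$ for all $b$. For $b\le1$ we have $c\rho\le W\le C$ with constants depending only on $\theta$, and so
\[
\frac{\mu_0-\mu}{b^2}\ge\theta+c\int_0^1\frac{E_b}{b^2}\,\varphi_0\,\rho\,d\rho .
\]
As $b\to0$, $E_b/b^2\to(1-\theta)\varphi_0'^2/|\varphi_0''|$. The integral tends to infinity by Fatou's lemma and \eqref{div}.
\end{proof}

Next we extract an exponential solution from an arbitrary positive one. The argument, by compactness and the strong maximum principle, is in the spirit of \cite{ASS}.

\begin{lem}\label{Lcyl}
For every $\beta_0\in(0,1)$ there is $\ell>0$ with the following property. Let $V\ge0$, $\Sigma=\R\times B_\ell$, and let $v\in C(\overline\Sigma)$ be radial in $y$ and solve
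\begin{equation}\label{cyl}
F(D^2v)+m(v_s)+Vv=0,\quad v>0\ \text{ in }\Sigma,\qquad v=0\ \text{ on }\partial\Sigma .
\end{equation}
If $v(s,0)=O(e^{-\beta_0s})$ as $s\to+\infty$, then $V<\mu_0/\ell^2$.
\end{lem}

\begin{proof}
Choose $\ell$ so that $Q(b)>\theta/\beta_0$ for $b\le\ell$. Let $\mathcal S$ be the set of all solutions $w$ of \eqref{cyl} which are radial in $y$ and satisfy $w(0,0)=1$. By the interior Harnack inequality, on bounded sets they are uniformly bounded by a negative power of the distance to $\partial\Sigma$. The local maximum principle up to the boundary \cite[Theorem 9.26]{GT}, with a small exponent, then bounds them locally uniformly in $\overline\Sigma$. By the regularity theory, $\mathcal S$ is compact in $C^2_{loc}(\overline\Sigma)$.

By Hopf's lemma, $-w_s/w$ extends to a continuous function on $\mathcal S\times\overline\Sigma$. Let $\beta$ be its maximum on $\mathcal S\times(\{0\}\times\overline B_\ell)$, attained by $\bar w\in\mathcal S$. Since \eqref{cyl} is homogeneous and invariant under translations in $s$, we have $w_s+\beta w\ge0$ in $\Sigma$ for every $w\in\mathcal S$. Applying this to $v/v(0,0)$ gives $\beta\ge\beta_0$.

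The function $z=\bar w_s+\beta\bar w\ge0$ is the limit of $h^{-1}(e^{\beta h}\bar w(s+h,y)-\bar w(s,y))$ as $h\downarrow0$, and this is a difference of two solutions. Hence $\Pu^-(D^2z)-|\nabla z|\le0$ in the viscosity sense. As $z/\bar w$ vanishes at a point of $\overline\Sigma$, the strong maximum principle and Hopf's lemma give $z\equiv0$. So $\bar w=e^{-\beta s}\varphi(\rho)$ and $m(\bar w_s)=-\theta\beta\bar w$.

After scaling, Lemma \ref{Ltilt} applies with $b=\ell\beta$ and $\mu=\ell^2(V-\theta\beta)$. It gives
\[
V\le\frac{\mu_0}{\ell^2}+\beta\big(\theta-Q(\ell\beta)\beta\big).
\]
The last term is negative. For $\beta>1$ this holds because $Q\ge\theta$, and for $\beta\in[\beta_0,1]$ by the choice of $\ell$.
\end{proof}

Fix $K'>2$, and let $\ell$ be given by Lemma \ref{Lcyl} with $\beta_0=2/K'$. Write $N=d+3$, $x=(x',x'')\in\R^{d+1}\times\R^2$, $r=|x'|$, and
\[
\mathcal C=\{\,|x''|<\ell r/d\,\},\qquad I_N=\Big[1+\frac1N,\,1+\frac{K'}N\Big],\qquad\alpha=\frac2{p-1}.
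\]
We call a set or a function \emph{invariant} if it is invariant under $O(d+1)\times O(2)$.

\begin{prop}\label{Pcone}
For large $N$ and $p\in I_N$, there is no invariant positive solution $u\in C(\overline{\mathcal C})$ of $F(D^2u)+u^p=0$ in $\mathcal C$ such that $u=0$ on $\partial\mathcal C$ and $|x|^\alpha u$ is bounded.
\end{prop}

\begin{proof}
Suppose that such solutions $u=u_d$ exist along a sequence $d\to\infty$. Put
\[
V_d^*=d^{-2}\sup_{\mathcal C}\,r^2u^{p-1}<\infty .
\]
We estimate $V_d^*$ from below and from above.

Given $\ell'>\ell$, the function $\Psi=\varphi_0\big(d|x''|/(\ell'r)\big)$ lies between two positive constants in $\mathcal C$. Since $u$ vanishes on $\partial\mathcal C$ and at infinity, $u/\Psi$ has an interior maximum. We have $r|\Psi_r|+r^2|\Psi_{rr}|\le C$ and $r^2|\nabla_{x''}\Psi_r|\le Cd$. By \eqref{ell} and \eqref{red}, at the maximum point
\[
u^{p-1}\ge-\frac{F(D^2\Psi)}\Psi=\frac{d^2}{r^2}\Big(\frac{\mu_0}{\ell'^2}+O(d^{-1})\Big).
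\]
Letting $d\to\infty$ and then $\ell'\to\ell$, we get
\begin{equation}\label{low}
\liminf_{d\to\infty}V^*_d\ge\mu_0/\ell^2 .
\end{equation}

Now take a point where $r^\alpha u$ is at least half of its supremum. By the scaling $u\mapsto t^\alpha u(t\,\cdot)$ we may assume that $r=1$ there. Let $M_d$ be the value of $u$ at this point, and set
\[
v_d(s,y)=M_d^{-1}\,u(1+s/d,\,y/d),\qquad V_d=d^{-2}M_d^{p-1},
\]
where $u$ is written as a function of $(r,x'')$. Then $2^{1-p}V_d^*\le V_d\le V_d^*$, and in $\{|y|<\ell(1+s/d)\}$
\[
F(D^2v_d)+\frac{m(\partial_sv_d)}{1+s/d}+V_d\,v_d^p=0,\qquad 0<v_d\le2(1+s/d)^{-\alpha}.
\]
Moreover, $v_d=1$ at some point with $s=0$. We have $p\to1$, and along a subsequence $\alpha/d$ converges to a number in $[\beta_0,2]$.

Suppose $V_d\to\infty$. We rescale by $V_d^{-1/2}$ around that point and use the H\"older estimates up to the boundary. The limit is a positive solution of $F(D^2v)+v=0$ in $\R^3$ or in a half-space. Then $\Delta v+v\le0$ in arbitrarily large balls, which is impossible.

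So along a subsequence $V_d\to V<\infty$, and $v_d$ converges to a solution $v$ of \eqref{cyl} with $v\le2e^{-\beta_0s}$ for $s\ge0$. Lemma \ref{Lcyl} gives $V<\mu_0/\ell^2$. Since $V_d/V_d^*\to1$, this contradicts \eqref{low}.
\end{proof}

\subsection{Star-shaped domains}

Fix $N$ so large that Proposition \ref{Pcone} holds and $K'/N<2/3$. The truncated cone $\Omega_0=\mathcal C\cap B_1$ satisfies a uniform exterior cone condition, with infinite circular cones. We follow the blow-up method of \cite{GS2} and the degree argument of \cite{dFLN}.

\begin{prop}\label{Pbound}
There are $t_1,R_1>0$ such that, for $p\in I_N$ and $t\ge0$, every invariant nonnegative solution of
\[
-F(D^2u)=(u+t)^p\ \text{ in }\Omega_0,\qquad u=0\ \text{ on }\partial\Omega_0,
\]
satisfies $t<t_1$ and $\|u\|_\infty<R_1$.
\end{prop}

\begin{proof}
If $t>0$, then $u>0$ and $-\Delta u\ge t^{p-1}u$. So $t^{p-1}$ is at most the first eigenvalue of a ball contained in $\Omega_0$, and $t$ is bounded.

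We claim that $|x|^\alpha u\le C$. Otherwise there are solutions $u_j$, with $p_j\to p$, for which the maximum of $|x|^{\alpha_j}u_j$ tends to infinity. Let it be attained at $x_j$. Then $u_j(x_j)\to\infty$, and $l_j=u_j(x_j)^{-1/\alpha_j}=o(|x_j|)$. We divide by $u_j(x_j)$ and rescale by $l_j$ around $x_j$ in the three variables $(r,x'')$. The rescaled functions are bounded by $1+o(1)$ on compact sets, and the first order term in \eqref{red} disappears in the limit. We obtain a positive solution of $F(D^2v)+v^p=0$ in $\R^3$, in a half-space, or in a quarter-space.

In each case, in suitable coordinates $z\in\R^3$, the function $v$ is positive and satisfies $-\Delta v\ge v^p$ in the closed set $\{z_1,z_2\ge0\}$. Comparison with the harmonic function $z_1z_2|z|^{-5}$ gives $v\ge cR^{-3}$ in the ball of center $(R,R,0)$ and radius $R/2$, for large $R$. The first eigenvalue of this ball then gives $R^{-3(p-1)}\le CR^{-2}$. This is false for large $R$, since $p<5/3$. The claim is proved.

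If now $M_j=\|u_j\|_\infty\to\infty$, the functions $M_j^{-1}u_j(M_j^{-1/\alpha_j}x)$ are bounded by $\min\{1,C|x|^{-\alpha_j}\}$. So they take the value $1$ in a fixed bounded set. A subsequence converges locally uniformly in $\overline{\mathcal C}$ to a solution which is excluded by Proposition \ref{Pcone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tstar}]
By \eqref{bounds}, $p^*_{0+}-1<4/\delta_N\le5/(\theta N)$ for large $N$. We take $K'=5K/\theta$. For $p<1+1/N<p^{s,0}_+$ a solution exists in every smooth bounded domain \cite{QS}. So it is enough to find one domain which works for all $p\in I_N$.

Let $\mathcal K$ be the cone of nonnegative invariant functions in $C(\overline B_2)$. For an invariant domain $\Omega\subset B_2$ with a uniform exterior cone condition, let $S_\Omega f$ be the solution of $-F(D^2w)=f$ in $\Omega$ with zero boundary values, extended by zero. The map $S_\Omega:\mathcal K\to\mathcal K$ is continuous, compact and positively homogeneous.

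Consider $u\mapsto S_{\Omega_0}(u^p)$. Since $\|S_{\Omega_0}(u^p)\|_\infty\le C\|u\|_\infty^p$, its fixed point index in $\mathcal K$ equals $1$ on a ball of small radius $R_0$, independent of $p\in I_N$. On the ball of radius $R_1$ the index is $0$, by Proposition \ref{Pbound} and the homotopy $S_{\Omega_0}((u+t)^p)$, $0\le t\le t_1$. So the index is $-1$ on
\[
\mathcal A=\{u\in\mathcal K:\ R_0<\|u\|_\infty<R_1\}.
\]
By compactness,
\begin{equation}\label{dist}
\|u-S_{\Omega_0}(u^p)\|_\infty\ge c>0\qquad\text{for }u\in\partial\mathcal A,\ p\in I_N .
\end{equation}

Let $\Omega$ be smooth and invariant, with $\Omega_0\subset\Omega\subset\{\operatorname{dist}(\cdot,\Omega_0)<\eps\}$. An exterior cone of $\Omega_0$, shifted by $C\eps$ along its axis, is disjoint from $\Omega$. Thus every point of $\overline\Omega\setminus\Omega_0$ is within $C\eps$ of the vertex of an exterior cone of $\Omega$ of fixed aperture. The boundary H\"older estimate in the complement of this cone gives $S_\Omega1\le C\eps^{\beta'}$ in $\overline\Omega\setminus\Omega_0$, with $C,\beta'>0$ independent of $\Omega$. By comparison in $\Omega_0$,
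\[
0\le S_\Omega f-S_{\Omega_0}f\le C\eps^{\beta'}\|f\|_\infty\qquad\text{for }f\in\mathcal K.
\]
Fix $\eps$ small. By \eqref{dist}, the map $u\mapsto S_\Omega(u^p)$ also has index $-1$ on $\mathcal A$, for every $p\in I_N$. Its fixed points in $\mathcal A$ are positive classical solutions in $\Omega$.

It remains to choose $\Omega$. Let $h:S^{N-1}\to[\eps/2,1]$ be smooth and invariant, equal to $1$ on $\overline{\mathcal C}\cap S^{N-1}$, and equal to $\eps/2$ at distance at least $\eps/2$ from this set. Then
\[
\Omega=\{te:\ e\in S^{N-1},\ 0\le t<h(e)\}
\]
is smooth and strictly star-shaped, and satisfies the required inclusions.
\end{proof}

\section{The $\M^-$ case}\label{S5}

Now $\theta=\Lambda/\lambda>1$, so the factor $1-\theta$ in \eqref{alpha} and \eqref{gap} is negative. In place of \eqref{crit} we have
\begin{equation}\label{crit-}
\eta(N,\theta,a)\le\tfrac18\quad\Longrightarrow\quad\alpha^*(N,\theta,a)-\bar\alpha\ge\tfrac18(\theta-1).
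\end{equation}

\begin{proof}[Proof of Theorem \ref{Tball}]
Take $d=1$ and $k=N-1\ge3$. We have $\delta_k+1=\theta(N-2)\ge\frac23(\tilde N_--1)$. By Lemma \ref{Leta}(i), as $\tilde N_-\to\infty$,
\[
a_0=\frac{1+\theta}{\theta(N-2)-1}\,(1+o(1))\le\frac12+o(1),\qquad\sup_{0\le a\le1}\eta(N,\theta,a)\to0,
\]
uniformly in $N$ and $\theta$. If instead $N\ge5$ is fixed and $\theta\to1$, then $\delta_k\to N-3$ and $a_0\to\frac2{N-3}$, and Lemmas \ref{Lcont} and \ref{Leta}(ii) apply.

Under either assumption of the theorem we therefore have $\delta_k>1$, and $\eta(N,\theta,a)\le\frac18$ for $a$ near $a_0$. Theorem \ref{Tring} gives solutions in $B_2$ with $a$ as close as we wish to $a_0$, and $\frac{2+a}{p-1}$ as close as we wish to $\bar\alpha$. By \eqref{crit-} they satisfy $p>p^*_{a-}$. Other radii are obtained by scaling.
\end{proof}

\section{Appendix}

We prove the estimate used in Lemma \ref{Llim}. It holds because only one coefficient is discontinuous.

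\begin{lem}\label{LW22}
Let $0<r_1<r_2$. There are $\eps_0,C>0$, depending on $k,r_1,r_2$ and locally uniformly on $\theta$, with the following property. Let $\hat\sigma$ be measurable, with values between $\theta$ and $1$, and equal to $\theta$ in $B_{r_1}\subset\R^k$. Put $\hat Lw=\hat\sigma w_{rr}+\theta(\Delta w-w_{rr})$. If $w\in C^2(\overline B_{2r_2})$ and $|\hat Lw|\le\eps_0|D^2w|+|h|$, then
\[
\|w\|_{W^{2,2}(B_{r_2})}\le C\big(\|h\|_{L^2(B_{2r_2})}+\|w\|_{L^2(B_{2r_2})}\big).
\]
\end{lem}

\begin{proof}
Let $f\in C^2$ have compact support in $\{r_1/2<r<2r_2\}$. Integration by parts in polar coordinates $(r,e)\in(0,\infty)\times S^{k-1}$ gives
\[
\iint\big(\hat\sigma r^2f_{rr}+\theta\Delta_Sf\big)f_{rr}\,dr\,de=\iint\big(\hat\sigma r^2f_{rr}^2+\theta|\nabla_Sf_r|^2\big)\,dr\,de .
\]
The bracket on the left equals $r^2\hat Lf-\theta(k-1)rf_r$. Hence $\|f_{rr}\|_2\le C(\|\hat Lf\|_2+\|\nabla f\|_2)$. Since $\theta\Delta f=\hat Lf+(\theta-\hat\sigma)f_{rr}$, we get
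\[
\|D^2f\|_2=\|\Delta f\|_2\le C\big(\|\hat Lf\|_2+\|\nabla f\|_2\big).
\]
This also holds for $f$ supported in $B_{r_1}$, where $\hat L=\theta\Delta$. We apply it to products of $w$ with cut-off functions. For small $\eps_0$ the term $\eps_0|D^2w|$ is absorbed, and the first order terms are removed by interpolation, as in \cite[proof of Theorem 9.11]{GT}.
\end{proof}

\end{document}
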